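# A short proof of Lipschitz dependence on the density for stratified steady water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Chen and Walsh states that a small, smoothly stratified periodic water wave persists, with Lipschitz dependence, when its density is perturbed in $L^\infty$ to one with arbitrarily many layers. We prove it by applying the implicit function theorem to the unmodified height equation, in a Banach algebra that requires no vertical regularity. This gives analytic dependence of the height and the pressure in $W^{1,\infty}$, for all nearby bounded measurable densities. We also prove the necessary nondegeneracy of the smooth wave, uniformly in its speed and period.

## 1. Introduction

### The equations

Fix $g,d>0$, $p_0<0$ and $\alpha\in(0,1)$. Put $r=2/(1-\alpha)$ and $\mathcal R=\mathbb R\times(p_0,0)$. For a streamline density $\rho\in L^\infty(p_0,0)$ with $\inf\rho>0$, the speed, height and pressure of the uniform stream are
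$$
c=\frac1d\int_{p_0}^0\rho^{-1/2},\qquad H(p)=\frac1c\int_{p_0}^p\rho^{-1/2},\qquad P_0(p)=P_{\rm atm}+g\int_p^0\rho H'.
$$
A *wave* with density $\rho$ is a Lipschitz function $h(q,p)$ on $\mathcal R$, periodic in $q$, with $h(\cdot,p_0)=0$ and $\inf h_p>0$, whose pressure
$$
P=P_0+\rho\Big(\frac{c^2}2-g(h-H)\Big)-\frac{1+h_q^2}{2h_p^2}\tag{1}
$$
satisfies
$$
(h_q/h_p)_q+P_p+g\rho h_p=0\ \text{ in }\mathcal R,\qquad P=P_{\rm atm}\ \text{ on }p=0.\tag{2}
$$
We understand (2) weakly:
$$
\iint F(h,\rho)\cdot\nabla\psi=0,\qquad F(h,\rho)=\Big(\frac{h_q}{h_p},\ P-P_{\rm atm}-g\int_p^0\rho h_p\Big).\tag{3}
$$
Test functions $\psi$ belong to $H^1$, have bounded support, and vanish on the bed $p=p_0$. Equivalently, one may take periodic $\psi$ and integrate over a period.

This is the height equation for waves "localized near the crest" in [CW]. To relate it to the Euler equations, take the streamlines to be $y=h(q,p)-d$ and the velocity $(\mathsf u,\mathsf v)$ to satisfy
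$$
c-\mathsf u=\frac1{\sqrt\rho\,h_p},\qquad \mathsf v=-\frac{h_q}{\sqrt\rho\,h_p}.
$$
These formulas express incompressibility, transport of density and the kinematic conditions. The material derivative is $-(\sqrt\rho\,h_p)^{-1}\partial_q$, and $\partial_y=h_p^{-1}\partial_p$. Hence the vertical momentum equation is (2). The momentum equation along streamlines says that $P+(1+h_q^2)/(2h_p^2)+g\rho h$ depends only on $p$. Localization means that this function is the same as for the uniform stream, which is (1). The computation is reversible in every layer where $h\in W^{2,r}\subset C^{1,\alpha}$. Across an interface, (3) expresses continuity of $P$.

The *profile* of $\rho$ is the function $\sigma$ on $[0,1]$ with $\rho=\sigma(H/d)$. The speed is *supercritical* if
$$
\lambda:=\frac{gd}{c^2}<\lambda_c,\qquad\text{where}\quad \frac1{\lambda_c}=\sup_{\chi(0)=0}\frac{\int_0^1\sigma(\chi^2)'}{\int_0^1\sigma\chi'^2}.\tag{4}
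$$
A wave is a *strict wave of elevation* if $h>H$ for $p_0<p\le0$.

### Previous results

Chen and Walsh [CW, Theorem 4.1] start from a small supercritical strict wave of elevation $h_*$, with large period and nonincreasing density $\rho_*\in C^{1,\alpha}$. Such waves were constructed by Turner [T]. Their theorem gives an even wave of elevation $h$ for each nonincreasing, piecewise Lipschitz $\rho$ near $\rho_*$ in $L^\infty$. The map $\rho\mapsto h$ is Lipschitz into $W^{1,r}$. For intervals $I$ away from the jumps, the theorem also gives
$$
\|h-h_*\|_{C^{1,\alpha}(\mathbb R\times I)}+\|P-P_*\|_{C^{0,\alpha}(\mathbb R\times I)}\le C_I\big(\|\rho-\rho_*\|_\infty+\|\rho-\rho_*\|_{C^{1,\alpha}(I)}\big).
$$

Since $W^{1,r}$ does not control $\inf h_p$, their proof penalizes the equation and uses the Dong–Kim $L^r$ theory. It then removes the penalization by De Giorgi–Nash estimates, a maximum principle on thin sets, barriers, and approximation by smooth densities.

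I know of no other proof. James [J] studies the opposite limit, near a two-layer density. The later papers [EKLM, FMW] construct waves for a fixed rough density.

### The result

**Theorem 1.** *Let $\sigma\in C^{1,\alpha}([0,1])$ be positive and nonincreasing. There is $S>0$, depending only on $\sigma$ and $\alpha$, with the following property. Let $h_*\in C^{1,\alpha}(\overline{\mathcal R})$ be a supercritical wave of any period $2L$, whose density $\rho_*$ has profile $\sigma$, and suppose that*
$$
|\partial_qh_*|<S,\qquad |\partial_ph_*/H_*'-1|<S.\tag{5}
$$
*Then, after a translation, $h_*$ is even in $q$. There are a ball $\mathcal U\subset L^\infty(p_0,0)$ about $\rho_*$ and even $2L$-periodic waves $h=\mathcal H(\rho)$, $\rho\in\mathcal U$, with $\mathcal H(\rho_*)=h_*$ and the following properties.*

**(a)** *The map $\rho\mapsto(h,h_q,P)$ is real analytic and Lipschitz from $\mathcal U$ to $W^{1,\infty}(\mathcal R)^3$. Moreover,*
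$$
c-c_*=\frac1d\int_{p_0}^0\frac{\rho_*-\rho}{\rho\sqrt{\rho_*}+\rho_*\sqrt\rho}=O(\|\rho-\rho_*\|_\infty).
$$

**(b)** *If $\rho\in C^{0,\alpha}(I)$ on an interval $I\subset[p_0,0]$, then*
$$
\|h-h_*\|_{C^{1,\alpha}(\mathbb R\times I)}\le C\big(\|\rho-\rho_*\|_\infty+\|\rho-\rho_*\|_{C^{0,\alpha}(I)}\big),
$$
*with $C$ independent of $\rho$ and $I$. If $\rho$ is Lipschitz on $I$, then $h\in W^{2,\infty}(\mathbb R\times I)$.*

**(c)** *If $h_*$ is a strict wave of elevation, so is $h$.*

The quantities in (5) equal $|\mathsf v_*/(c_*-\mathsf u_*)|$ and $|\mathsf u_*/(c_*-\mathsf u_*)|$, so (5) is the amplitude hypothesis of [CW]. Their pressure estimate follows from (a). Thus Theorem 1 contains all of [CW, Theorem 4.1]. The translation only fixes the origin, and is unnecessary if $h_*$ is already even.

The main novelty is the proof: Section 2 replaces all the machinery listed above by the energy method and one integration in $p$. The analyticity, the $W^{1,\infty}$ estimates, the uniformity in $I$, and the admission of arbitrary bounded densities are also new.

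Section 3 concerns only the smooth wave. Two points explain why it is needed.

* In [CW, Theorem 4.1] the amplitude bound is chosen after $c_*$. If it could depend on $c_*$, inequality (9) below would let one exclude every nontrivial wave. We prove the substantive version, in which it depends only on the profile, as in [CW, Theorem 3.1].
* Lemma 3.3 of [CW] asserts that the linearization at a small non-laminar wave is injective on all periodic functions. This cannot hold, since $\partial_qh_*$ is in the kernel. We prove the correct statement, in a symmetry class.

No result of [CW] is used. Besides basic functional analysis and the energy method, we use only the classical Schauder estimate and Hopf's lemma, both for the smooth density.

## 2. Proof of Theorem 1

An *axis* of $h_*$ is a value of $q$ about which $h_*$ is even. A function is *symmetric* if it is even about every axis of $h_*$. A vector field $(G_1,G_2)$ is symmetric if $G_1$ is odd and $G_2$ is even about every axis.

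If $0$ is an axis, then $q_0$ is an axis exactly when $2q_0$ is a period. So symmetric functions are the even $2\ell$-periodic ones, where $2\ell$ is the least period of $h_*$. If $h_*$ is independent of $q$, they are the functions independent of $q$.

The following is proved in Section 3.

**Proposition 2.** *If $S=S(\sigma,\alpha)$ is small enough, then:*

1. *$\partial_q^jh_*\in C^{1,\alpha}(\overline{\mathcal R})$ for all $j$;*
2. *if $h_*$ is a strict wave of elevation, then $h_*-H_*\ge\nu(p-p_0)$ for some $\nu>0$;*
3. *$h_*$ has an axis;*
4. *the linearization of (3) at $h_*$ has no nonzero symmetric solution that is $H^1$ on a period and vanishes on the bed.*

### The space

Let $\mathcal A$ be the space of $2L$-periodic functions on $\mathcal R$ with finite norm
$$
\|k\|_{\mathcal A}=\|k\|_\infty+\|k_q\|_\infty+\|k_{qq}\|_2+\|k_{qqq}\|_2,
$$
where $L^2$ norms are taken over a period. When a product is differentiated at most three times, each term has a factor carrying at most one derivative. Hence $\mathcal A$ is a Banach algebra, up to an equivalent norm. By the chain rule, its elements with positive infimum are invertible. Integration in $p$ is bounded on $\mathcal A$. Most importantly, $L^\infty(p_0,0)\subset\mathcal A$ isometrically.

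Let $\mathcal X$ be the space of symmetric $v$ with $v(\cdot,p_0)=0$ and $\nabla v\in\mathcal A^2$. Let $\mathcal Y$ be the space of symmetric $G\in\mathcal A^2$, modulo the closed subspace of fields with $\iint G\cdot\nabla\psi=0$ for all $\psi$. Both are Banach spaces, and $h_*\in\mathcal X$.

Equation (3) says that $F(h,\rho)=0$ in $\mathcal Y$. The map $F$ is built from products, inverses, integrals and the analytic map $\rho\mapsto\rho^{-1/2}$ on $L^\infty$. It is therefore analytic from a neighborhood of $(h_*,\rho_*)$ in $\mathcal X\times L^\infty$ to $\mathcal Y$. Its $h$-derivative at that point is
$$
\mathcal Lv=E\nabla v-(0,gT_{\rho_*}v),
$$
where
$$
E=\begin{pmatrix}1/h_p&-h_q/h_p^2\\-h_q/h_p^2&(1+h_q^2)/h_p^3\end{pmatrix}\Bigg|_{h=h_*},\qquad T_\rho v=\rho v+\int_p^0\rho v_p .
$$
The matrix $E$ is uniformly positive definite, and all its $q$-derivatives are bounded.

### The operator $\mathcal L:\mathcal X\to\mathcal Y$ is invertible

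Injectivity is Proposition 2(4). For surjectivity, let $G\in\mathcal A^2$ be symmetric. On symmetric $H^1$ functions vanishing on the bed, the form
$$
\iint\mathcal Lv\cdot\nabla\psi=\iint \big(E\nabla v\cdot\nabla\psi-g\rho_*(v\psi)_p\big)
$$
is a compact perturbation of a coercive form. By Proposition 2(4) and the Fredholm alternative, there is a symmetric $v\in H^1$ such that $J=\mathcal Lv-G$ satisfies $\iint J\cdot\nabla\psi=0$ for symmetric $\psi$. Averaging $\psi$ over the symmetries gives this for all $\psi$.

The energy estimate for difference quotients in $q$, applied three times, shows that $\partial_q^j\nabla v$ and $\partial_q^jJ$ belong to $L^2$ for $j\le3$. The equation and the boundary condition give
$$
J_2=\int_p^0\partial_qJ_1,\qquad v_q=\int_{p_0}^pv_{pq},\qquad v=\int_{p_0}^pv_p .
$$
By the one-dimensional Sobolev inequality,
$$
\int_{p_0}^0\sup_q|k|\,dp\le C(\|k\|_2+\|k_q\|_2).
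$$
Thus $J_2$, $v_q$ and $T_{\rho_*}v$ are bounded, as are their first $q$-derivatives. All three therefore belong to $\mathcal A$. Finally,
$$
E_{22}v_p=J_2+G_2+gT_{\rho_*}v-E_{21}v_q\in\mathcal A .
$$
So $v\in\mathcal X$, and $\mathcal L$ is invertible.

The principle that tangential derivatives and the normal flux are the regular quantities in a layered medium is due to Chipot, Kinderlehrer and Vergara-Caffarelli [CKV]; see also [D].

### Conclusion

The analytic implicit function theorem gives an analytic map $\mathcal H:\mathcal U\to\mathcal X$ with $F(\mathcal H(\rho),\rho)=0$ and $\mathcal H(\rho_*)=h_*$. For a small enough ball $\mathcal U$, it is Lipschitz and $\inf h_p>0$. We shrink $\mathcal U$ further as needed.

**(a)** The norm of $\mathcal X$ controls $h$ and $h_q$ in $W^{1,\infty}$. By (1), $\rho\mapsto P$ is analytic into $\mathcal A$, which controls $P$ and $P_q$ in $L^\infty$. By (2), $P_p=-(h_q/h_p)_q-g\rho h_p$ is analytic into $L^\infty$. Analytic maps are Lipschitz on small balls. The formula for $c-c_*$ follows from the definition of $c$.

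**(b)** Solving (1) for $h_p$ gives $h_p=\Phi(Z)$, where
$$
Z=\big(\rho,\ h_q,\ P_0-P,\ \tfrac12c^2-g(h-H)\big),\qquad \Phi(Z)=\Big(\frac{1+Z_2^2}{2Z_3+2Z_1Z_4}\Big)^{1/2}.
$$
The function $\Phi$ is smooth near the compact range of $Z_*$. By (a), the last three components of $Z-Z_*$ are $O(\|\rho-\rho_*\|_\infty)$ in $W^{1,\infty}$. So $h_p$ is Lipschitz wherever $\rho$ is. Moreover,
$$
h_p-\partial_ph_*=(Z-Z_*)\cdot\int_0^1\nabla\Phi\big(Z_*+\tau(Z-Z_*)\big)\,d\tau .
$$
The integral is bounded, and its Hölder seminorm on $\mathbb R\times I$ is at most $C(1+\|Z-Z_*\|_{C^{0,\alpha}})$. As $\|Z-Z_*\|_\infty\le1$, the product has $C^{0,\alpha}$ norm at most $C\|Z-Z_*\|_{C^{0,\alpha}}$. Together with (a), this proves (b).

**(c)** Integrating from the bed gives
$$
|(h-H)-(h_*-H_*)|\le C\|\rho-\rho_*\|_\infty(p-p_0).
$$
Now apply Proposition 2(2). ∎

## 3. Proof of Proposition 2

We split off the first vertical mode and pass to the stationary KdV equation. This idea comes from the reductions of Kirchgässner [K] and Mielke [M]; see also [KK, KKL] for near-critical waves of constant density. Here one weighted energy estimate suffices.

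### 3.1. Preliminaries, and parts (1) and (2)

Use Ter-Krikorov's variables
$$
x=q/d,\qquad z=H_*(p)/d,\qquad w=(h_*-H_*)/d
$$
on $\Sigma=\mathbb R\times(0,1)$. Then $\partial_qh_*=w_x$ and $\partial_ph_*=H_*'(1+w_z)$, so $s:=\|\nabla w\|_\infty\le\sqrt2S$. Equation (3) becomes
$$
\iint\sigma\big[\nabla f(\nabla w)\cdot\nabla\psi-\lambda(w\psi)_z\big]=0,\qquad f(\xi)=\frac{|\xi|^2}{2(1+\xi_2)}.\tag{6}
$$
Note that $\nabla f(0)=0$, $D^2f(0)=\mathrm{Id}$ and $f_{222}(0)=-3$. From now on $s$ is small, constants $C$ depend only on $\sigma$ and $\alpha$, and $|\cdot|_\alpha$ is the norm of $C^{0,\alpha}(\overline\Sigma)$.

We consider periodic $H^1$ solutions $v$, vanishing on the bed, of linear problems
$$
B_M(v,\psi):=\iint\sigma\big[M\nabla v\cdot\nabla\psi-\lambda(v\psi)_z\big]=\iint K\cdot\nabla\psi.\tag{7}
$$
The linearization of (6) has $K=0$ and $M=D^2f(\nabla w)$. If $\tilde w$ is zero, a translate of $w$, or a reflection of $w$, then $w-\tilde w$ solves (7) with $K=0$ and matrix
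$$
\bar M=\int_0^1D^2f\big(\nabla\tilde w+\tau\nabla(w-\tilde w)\big)\,d\tau .
$$

Let $Q_j(x)=(x-j,x+j)\times(0,1)$. We use the classical Schauder estimate for Dirichlet and conormal boundary conditions ([GT, §8.11], [L, Chapter 5]). If $M\ge\frac12\mathrm{Id}$, $|M|_\alpha\le C$ and $K\in C^{0,\alpha}$, then a solution of (7) is $C^{1,\alpha}$, and
$$
\|v\|_{C^{1,\alpha}(Q_1(x))}\le C\big(\|v\|_{L^2(Q_2(x))}+|K|_\alpha\big).\tag{8}
$$

Apply this to $v=w$, with $M=\mathrm{Id}$ and $K=\sigma(\nabla w-\nabla f(\nabla w))$. Since $|K|_\alpha\le Cs|\nabla w|_\alpha$, we get $|\nabla w|_\alpha\le Cs$. Thus all the matrices above satisfy $|M-\mathrm{Id}|_\alpha\le Cs$. Applying (8) inductively to the difference quotients in $x$ of $w,w_x,w_{xx},\dots$ proves part (1).

If $w>0$ above the bed, then (6) gives
$$
\sigma f_{ij}(\nabla w)w_{ij}+\sigma'f_2(\nabla w)=\lambda\sigma'w\le0,\qquad |f_2(\nabla w)|\le C|\nabla w|.
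$$
Here $w\in C^2$, by part (1) and the equation. Hopf's lemma gives $w_z>0$ on the bed. By periodicity $w/z$ has a positive lower bound, which proves part (2).

Next, let $v\ne0$ solve (7) with $K=0$. Testing with $v$ over a period and using (4), we find
$$
(1-Cs)\iint\sigma|\nabla v|^2\le\lambda\iint\sigma(v^2)_z\le\frac\lambda{\lambda_c}\iint\sigma|\nabla v|^2 .
$$
If $w=0$ this is impossible, and the proposition follows. Otherwise we take $v=w$ and obtain
$$
0<\varepsilon:=\lambda_c-\lambda\le Cs.\tag{9}
$$

Finally, the form $\int\sigma(\chi^2)'=\sigma(1)\chi(1)^2-\int\sigma'\chi^2$ is weakly continuous on $H^1(0,1)$. So (4) has a maximizer $\phi\ge0$, which we normalize by $\int\sigma\phi^2=1$. It solves
$$
(\sigma\phi')'=\lambda_c\sigma'\phi\le0,\qquad\phi(0)=0,\qquad\phi'(1)=\lambda_c\phi(1).
$$
By ODE uniqueness, every maximizer is a multiple of $\phi$, and $\phi(1)>0$. Hence $\phi'>0$ on $[0,1]$. The nonnegative form $\int\sigma[\chi'^2-\lambda_c(\chi^2)']$ vanishes only on multiples of $\phi$. By weak compactness it is therefore $H^1$-coercive on $\{\chi(0)=0,\ \int\sigma\phi\chi=0\}$.

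### 3.2. The first mode, and part (3)

Let $v$ solve (7) with $|M-\mathrm{Id}|_\alpha\le Cs$. Write $B^c$ for the form $B_{\mathrm{Id}}$ with $\lambda_c$ in place of $\lambda$, and put $Tv=\sigma v+\int_z^1\sigma v_z$. Then (7) reads
$$
B^c(v,\psi)+\iint G\cdot\nabla\psi=0,\qquad G=\sigma(M-\mathrm{Id})\nabla v+(0,\varepsilon Tv)-K .
$$
Define the *amplitude* $a(x)=\int_0^1\sigma\phi v\,dz$, and set
$$
v^\perp=v-a\phi,\qquad b=a'+\int_0^1\phi G_1\,dz,\qquad m=|a|+|b| .
$$
Testing with $\chi(x)\phi(z)$ gives
$$
b'=\int_0^1\phi'G_2\,dz.\tag{10}
$$

**Lemma 3.** *For every $x$,*
$$
\|\nabla v\|_{C^{0,\alpha}(Q_1(x))}\le C\big(m(x)+|K|_\alpha\big),\tag{11}
$$
$$
|a'(x)-b(x)|+|b'(x)|+\|\nabla v^\perp\|_{L^2(Q_1(x))}\le C\big(s\,m(x)+|K|_\alpha\big).\tag{12}
$$
*If $K=0$ and $a=a'=0$ at some point, then $v=0$.*

*Proof.* It suffices to work at $x=0$. Let $\|\cdot\|$ be the $L^2$ norm with weight $\omega=e^{-2\delta|x|}$, and test with $\omega v^\perp$. Since $\int\sigma\phi v^\perp dz=0$, we have $B^c(a\phi,\omega v^\perp)=0$. Coercivity then gives
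$$
(C^{-1}-C\delta)\|\nabla v^\perp\|^2\le C\|G\|\,\|\nabla v^\perp\|.
$$
Fix a small $\delta=\delta(\sigma)$, so that $\|\nabla v^\perp\|\le C\|G\|$.

Integration by parts on each half-line gives $\|k-k(0)\|\le\delta^{-1}\|k'\|$ for functions $k(x)$. Apply this first to $b$, using (10), and then to $a$. We get $\|a\|+\|a'\|\le C(m(0)+\|G\|)$. Thus, using (9),
$$
\|\nabla v\|\le C\big(m(0)+\|G\|\big),\qquad \|G\|\le C\big(s\|\nabla v\|+|K|_\alpha\big).
$$
For small $s$ it follows that
$$
\|\nabla v\|\le C\big(m(0)+|K|_\alpha\big),\qquad\|\nabla v^\perp\|\le C\big(s\,m(0)+|K|_\alpha\big).
$$
Now (8) gives (11). Hence $|G(0,z)|\le C(s\,m(0)+|K|_\alpha)$, which completes (12).

If $K=0$ and $a(0)=a'(0)=0$, then (12) gives $|b(0)|\le Cs|b(0)|$. So $m(0)=0$, and $\|\nabla v\|=0$. ∎

Applying the last assertion to $w(x,z)-w(2x_0-x,z)$ shows that
$$
\text{the axes of $w$ are exactly the critical points of its amplitude.}\tag{13}
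$$
The amplitude is periodic, so it has a critical point. This proves part (3).

Now consider a sequence of problems (7) with $s_n\to0$. Put $X=\sqrt{s_n}\,x$ and denote $d/dX$ by a dot. The gradient $\nabla$ still refers to $(x,z)$. Write $v_n\rightsquigarrow a$ if, as functions of $X$ and $z$,
$$
a_n\to a\ \text{ in }C^1_{\rm loc},\qquad \nabla v_n\to(0,a\phi')\ \text{ uniformly for bounded }X .
$$

**Lemma 4.** *Suppose that $|K_n|_\alpha=O(s_n)$, and that either $\|\nabla v_n\|_\infty$ or $|a_n(0)|+|\dot a_n(0)|$ is bounded. Then $v_n\rightsquigarrow a$ along a subsequence, and in distributions*
$$
\ddot a=\lim\frac1{s_n}\int_0^1\phi'G_{n,2}\,dz.\tag{14}
$$

*Proof.* Put $\beta_n=b_n/\sqrt{s_n}$, so that $m_n=|a_n|+\sqrt{s_n}|\beta_n|$. By (12),
$$
\dot a_n=\beta_n+O\big(\sqrt{s_n}(1+m_n)\big),\qquad\dot\beta_n=O(1+m_n).
$$
Under either hypothesis, $(a_n,\dot a_n)$ is bounded at some point $X_n\in[0,1]$; in the first case use the mean value theorem. The same then holds for $(a_n,\beta_n)$. By Gronwall's inequality and the Arzelà–Ascoli theorem, a subsequence satisfies $a_n\to a$ and $\dot a_n,\beta_n\to\dot a$ locally uniformly. So (10) gives (14).

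For bounded $X$, Lemma 3 shows that $\nabla v_n^\perp$ is bounded in $C^{0,\alpha}(Q_1(x))$ and tends to zero in $L^2(Q_1(x))$, uniformly. Hence it tends to zero uniformly. Also $a_n'=\sqrt{s_n}\,\dot a_n\to0$. ∎

### 3.3. Part (4)

Suppose that part (4) fails for every $S$. Then there are solutions $w_n$ of (6), with parameters $\lambda_n<\lambda_c$ and $s_n\to0$, and symmetric solutions $v_n$ of the linearized problems with $\|\nabla v_n\|_\infty=1$. We pass to subsequences freely. By (9), we may define
$$
\mu=\lim\frac{\varepsilon_n}{s_n}\int_0^1\sigma(\phi^2)'\ge0,\qquad\kappa=\frac32\int_0^1\sigma\phi'^3>0 .
$$

Wherever we place the origin for each $n$, Lemma 4 gives bounded limits $\kappa w_n/s_n\rightsquigarrow A$ and $v_n\rightsquigarrow a$. For $M=D^2f(\nabla w_n)$ we have $(M_{22}-1)/s_n\to-3A\phi'/\kappa$. For the matrix $\bar M$ in the equation of $w_n$ itself, the limit is half of this. Since $\int\phi'T\phi=\int\sigma(\phi^2)'$, formula (14) gives
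$$
\ddot A=\mu A-A^2,\qquad\ddot a=(\mu-2A)a.\tag{15}
$$

First place the origin where $|\nabla w_n|$ is largest. Then $A(0)\ne0$. If $\mu=0$, then $A$ is bounded and concave, hence constant, hence zero. So $\mu>0$.

Now place the origin where $|\nabla v_n|$ is largest, so that $a(0)\neq0$. The new limit $A$ is not identically zero, because $\ddot a=\mu a$ has no nonzero bounded solution. Two cases remain.

**Case 1: $A$ is not constant.** The function $\eta=\dot A$ has a zero $X_0$. Otherwise $A$ would connect the equilibria $0$ and $\mu$, at which the conserved quantity $\frac12\dot A^2-\frac\mu2A^2+\frac13A^3$ takes different values.

Both $\eta$ and $a$ are nonzero solutions of $\ddot y=Vy$, where $V=\mu-2A$. In particular $X_0$ is a simple zero of $\eta$. By (13) it is a limit of axes of $w_n$. Since $v_n$ is symmetric, $\dot a(X_0)=0$. The constant Wronskian $W=\eta\dot a-\dot\eta a$ is therefore nonzero.

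Using $\dot V=-2\eta$ and $V^2=\mu^2-4\dot\eta$, we compute
$$
\begin{aligned}
\tfrac{d}{dX}\big(\dot\eta\dot a-V\eta a\big)&=2\eta^2a,\\
\tfrac{d}{dX}\big(2\dot\eta^2\dot a-2V\eta\dot\eta a-V\eta^2\dot a\big)&=-3\mu^2\eta^2a+16\eta^2\dot\eta a+2\eta^3\dot a,\\
\tfrac{d}{dX}\big(\eta^3a\big)&=3\eta^2\dot\eta a+\eta^3\dot a .
\end{aligned}
$$
Add these with weights $3\mu^2$, $2$ and $-9$. The right side is $-5W\eta^2$. The left side is the derivative of a bounded function, because $A$, $a$ and, by (15), their derivatives are bounded.

Hence $\eta\in L^2(\mathbb R)$, and so $\ddot\eta=V\eta\in L^2(\mathbb R)$. It follows that $\eta,\dot\eta\to0$ at infinity. Thus $W=0$, a contradiction.

(For periodic $A$, this reproves the known monotonicity of the period of the quadratic oscillator [CS].)

**Case 2: $A\equiv\mu$.** Now $\ddot a=-\mu a$, so $a$ is not constant. For large $n$, therefore, $v_n$ depends on $x$, and by symmetry so does $w_n$. Let $2\ell_n$ be the least period of $w_n$.

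Apply Lemma 4 to $\partial_xw_n$, normalized so that its amplitude satisfies $|a_n(0)|+|\dot a_n(0)|=1$. Lemma 3 makes this normalization possible. The $C^1_{\rm loc}$ limit is a nonzero solution of $\ddot y=-\mu y$, whose zeros are simple and $\pi/\sqrt\mu$ apart. By (13), $\sqrt{s_n}\,\ell_n\to\pi/\sqrt\mu$. Thus the periods are bounded in $X$, and all limits below are uniform on the whole strip.

Move the origin to an axis and drop the index $n$. Let a tilde denote translation by $\ell$, and put
$$
u=w-\tilde w,\qquad t=\|\nabla u\|_\infty>0,\qquad M=D^2f(\nabla w),\qquad D=M-\tilde M,\qquad\gamma=\cos(\sqrt\mu X).
$$
The functions $v$ and $u/t$ are even, and their gradients have supremum one. Their limits solve $\ddot y=-\mu y$. So
$$
v\rightsquigarrow c_1\gamma,\qquad u/t\rightsquigarrow c_2\gamma,\qquad D_{22}/t\to-3c_2\gamma\phi',\qquad c_1c_2\ne0 .
$$
By (8), $|\nabla v|_\alpha\le C$ and $|D|_\alpha\le C|\nabla u|_\alpha\le Ct$.

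The $\ell$-periodic function $v^+=v+\tilde v$ solves (7) with matrix $\tilde M$ and $K=-\sigma D\nabla v$. Put $N=\|\nabla v^+\|_\infty+t/s$. Then $|K|_\alpha/N\le Cs$, so Lemma 4 gives $v^+/N\rightsquigarrow e$. With $\theta=\lim t/(sN)$, we have
$$
\ddot e+\mu e=-2\kappa c_1c_2\theta\,\gamma^2,\qquad\|e\phi'\|_\infty+\theta=1 .
$$
Since $e$ has period $\pi/\sqrt\mu$, this equation forces
$$
e=-\frac{\kappa c_1c_2\theta}{3\mu}\big(3-\cos(2\sqrt\mu X)\big).
$$
Therefore $\theta\ne0$, and $e$ never vanishes.

On the other hand, $u$ solves (7) with matrix $\bar M$ and $K=0$. Over one period,
$$
0=B_M(v,u)-B_{\bar M}(u,v)=\iint\sigma(M-\bar M)\nabla u\cdot\nabla v .
$$
The trapezoid rule gives $M-\bar M=\frac12D+O(t^2)$. Both $D$ and $u$ change sign under translation by $\ell$, so $D\nabla u$ is $\ell$-periodic. Hence the mean of $\sigma D\nabla u\cdot\nabla v^+$ is twice the mean of $\sigma D\nabla u\cdot\nabla v$, and is $O(t^3)$.

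Divide by $t^2N\ge t^3/s$ and pass to the limit. We find that $-2\kappa c_2^2\gamma^2e$ has mean zero. This is impossible, since $e$ never vanishes.

This proves Proposition 2 and completes the proof of Theorem 1. ∎
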